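# Toric degenerations of spherical varieties without canonical bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexeev and Brion proved that every affine or polarized projective spherical variety degenerates flatly to a normal toric variety. Their proof and its later simplifications rest on the canonical basis and the polyhedrality of its parametrizations. We give a short proof, uniform in the Lie type, that uses neither. Polyhedrality and normality both follow from the trace of Frobenius on $G/B$ and a convexity lemma. We recover the full theorem, for arbitrary affine $G$-schemes and polarized $G$-varieties and for every reduced decomposition, with the same limits.

## 1. Introduction

Let $G$ be a connected complex reductive group, with Borel subgroup $B=TU$, opposite unipotent group $U^-$, weight lattice $\Lambda$ and dominant weights $\Lambda^+$. Write $\le$ for the dominance order and $2\rho$ for the sum of the positive roots. Let $w_0$ be the longest element of the Weyl group and $\lambda^*=-w_0\lambda$. Put
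$$N=\dim G/B,\qquad \mathbb T=(\mathbb C^*)^N,\qquad M=\Lambda\times\mathbb Z^N,$$
so that $M$ is the character lattice of $T\times\mathbb T$. Fix a reduced decomposition $w_0=s_1\cdots s_N$. Here $s_k$ is the reflection in a simple root $\alpha_k$, and the list $\alpha_1,\dots,\alpha_N$ may have repetitions.

An *affine $G$-algebra* is a finitely generated $\mathbb C$-algebra $R$ with a rational $G$-action. Let $E_\lambda\subset R$ be the space of $U^-$-invariants of weight $-\lambda$. A *polarized $G$-variety* is a normal projective $G$-variety with an ample $G$-linearized line bundle. A *toric variety* is a normal variety on which a torus acts with a dense orbit.

**Theorem 1** ([AB, Propositions 2.2, 2.3, Theorems 3.2, 3.5]). *There is a rational polyhedral cone $C\subset M_{\mathbb R}$, attached to the reduced decomposition, with the following properties. For an affine $G$-algebra $R$, define the $M$-graded algebra*
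$$\overline R=\bigoplus_{(\lambda,a)\in C\cap M}E_\lambda\,t^a\ \subset\ R[t_1,\dots,t_N].$$

**(a)** *There are a finitely generated $\mathbb N$-graded $T$-algebra $\mathcal R$ and a $T$-invariant $q\in\mathcal R$ of degree one such that $\mathcal R$ is flat over $\mathbb C[q]$ and, $T$-equivariantly,*
$$\mathcal R[q^{-1}]\cong R[q^{\pm1}],\qquad \mathcal R/q\mathcal R\cong\overline R .$$
*Here $T$ acts on $\overline R$ through a homomorphism $T\to T\times\mathbb T$. If $\operatorname{Spec}R$ is spherical, then $\operatorname{Spec}\overline R$ is toric under $T\times\mathbb T$.*

**(b)** *Let $(X,L)$ be a polarized $G$-variety, $R=\bigoplus_{n\geq0}H^0(X,L^n)$ and $X_0=\operatorname{Proj}\overline R$. There is a flat projective family of $T$-varieties $\mathcal X\to\mathbb A^1$, with $\mathcal X$ normal, and there are divisorial sheaves $\mathcal O_{\mathcal X}(n)$ for $n\in\mathbb Z$. The family $(\mathcal X,\mathcal O_{\mathcal X}(n))$ is trivial over $\mathbb A^1\setminus\{0\}$ with fibre $(X,L^n)$, and its fibre at $0$ is $(X_0,\mathcal O_{X_0}(n))$. If $X$ is spherical, then $X_0$ is toric under $T\times\mathbb T$.*

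**(c)** *If $P$ is the weight cone, resp. moment polytope, of the spherical variety, then that of its limit is $\{(\lambda,a)\in C:\lambda^*\in P\}$.*

### Previous proofs

Gonciulea and Lakshmibai [GL] treated flag varieties of $SL_n$, and Kaveh [K1] treated spherical varieties of $Sp_{2n}$. Caldero [C] handled flag varieties of all types, and [AB] builds on his work. That proof has three substantial inputs:

1. the canonical basis of Lusztig and Kashiwara;
2. the theorem of Littelmann [L] and Berenstein–Zelevinsky [BZ] that its string parameters are the lattice points of a rational polyhedral cone;
3. Caldero's multiplicative property of the dual basis.

The simplest general proofs I know of are those of Kaveh [K2] and Fang–Fourier–Littelmann [FFL]. Kaveh identifies string parameters with a valuation. This makes input 3 formal but keeps inputs 1 and 2. Fang, Fourier and Littelmann construct the degeneration from a monoid of leading exponents, *provided the monoid is finitely generated and saturated*. In general type they verify this proviso through the string or Lusztig parametrization.

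Cluster constructions [GHKK, FO] also need a theory of canonical bases. Standard monomial theory [Ch] gives limits that are reducible in general.

### What is new

We prove finite generation and saturation directly (Theorem 2). Let $\Gamma\subset M$ be the monoid of leading exponents of sections of line bundles on $G/B$, let $C$ be its closed convex cone, and put $c=(2\rho,(1,\dots,1))$. There are three steps.

- The point $c$ is interior to $C$. This follows from an $SL_2$ calculation.
- If $x$ is an interior lattice point of $C$, then $x-c\in\Gamma$. This follows from the trace of Frobenius.
- These two properties force $C$ to be rational polyhedral and $\Gamma=C\cap M$.

This replaces all three inputs above. It uses no quantum groups, crystals, paths, character formulas or vanishing theorems. It does not produce explicit inequalities for $C$, which Theorem 1 does not need.

Section 3 deduces Theorem 1. Section 4, which is not needed for that proof, shows that a suitable monomial order gives exactly the limits of [AB].

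Beyond textbook algebraic geometry and convexity, we use:

- the structure theory of split reductive groups, the Borel–Weil theorem and the formula for the canonical bundle of $G/B$ [J];
- the coordinate formula for the trace of Frobenius [BK, §1.3], stated in Lemma 4;
- finite generation of $R^{U^-}$ for an affine $G$-algebra $R$, and of torus invariants [G].

**Sources of ideas.** Knutson [Kn] computed the leading monomial that we use in the same coordinates, and used the compatibility of the Frobenius trace with leading terms to study initial ideals. An analytic counterpart of Lemma 4 for Okounkov bodies appears in He–Testorf–Wang [HTW]. Lemma 5 reduces to a form of Thurston's lemma on integer-valued norms [T], and our proof of it follows the idea of de la Salle [dS]. Steinert [S] proved a result in the converse direction: finite generation and saturation imply that the anticanonical polytope has a unique interior lattice point. Section 3 uses the standard degeneration to an initial algebra [CHV].

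## 2. The cone

Let $\phi_k:SL_2\to G$ be the homomorphism attached to $\alpha_k$, and put
$$z_k(t_k)=\phi_k\begin{pmatrix}t_k&-1\\1&0\end{pmatrix}=x_{\alpha_k}(t_k)\,\dot s_k,\qquad z(t)=z_1(t_1)\cdots z_N(t_N).$$
Here $x_\beta$ denotes a root subgroup. The roots $\beta_k=s_1\cdots s_{k-1}\alpha_k$ enumerate the positive roots, and
$$z(t)=x_{\beta_1}(\pm t_1)\cdots x_{\beta_N}(\pm t_N)\,\dot w_0. \tag{1}$$
So $t\mapsto z(t)B$ identifies $\mathbb A^N$ with the big cell of $Y=G/B$.

For $\lambda\in\Lambda$, let $L_\lambda$ be the line bundle on $Y$ whose sections are the functions $f$ on $G$ with $f(gb)=\lambda(b)f(g)$ for $b\in B$. Then $\omega_Y\cong L_{-2\rho}$. Evaluation at $z(t)$ trivializes $L_\lambda$ on the big cell. It identifies $H^0(Y,L_\lambda)$ with a finite-dimensional space
$$A_\lambda\subset\mathbb C[t_1,\dots,t_N],\qquad\text{and}\qquad A_\lambda A_\mu\subset A_{\lambda+\mu}.$$

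For dominant $\lambda$, let $V(\lambda)$ be the simple module with highest weight vector $v_\lambda$. Let $v_\lambda^*\in V(\lambda)^*$ be the lowest weight vector with $v_\lambda^*(v_\lambda)=1$. By Borel–Weil,
$$\xi\mapsto f_\xi(t)=\xi\big(z(t)v_\lambda\big)$$
is an isomorphism $V(\lambda)^*\to A_\lambda$. For nondominant $\lambda$ we have $A_\lambda=0$.

Taking $\xi$ to be $U$-invariant shows that $1\in A_\lambda$ for all dominant $\lambda$. The section $1\in A_{2\rho}$ vanishes on every smaller Bruhat cell, because $2\rho$ is regular. Hence every polynomial lies in $A_{2n\rho}$ for large $n$.

Fix a total order on $\mathbb Z^N$ compatible with addition. Let $\nu(f)$ be the largest exponent of a nonzero polynomial $f$. Define the monoid
$$\Gamma=\{(\lambda,\nu(f)):\lambda\in\Lambda,\ 0\ne f\in A_\lambda\}\subset M,$$
and let $C$ be the closed convex cone it generates. Put $\mathbf 1=(1,\dots,1)$ and $c=(2\rho,\mathbf 1)$. Call the order *admissible* if $(2\rho,2\cdot\mathbf 1)\in\Gamma$.

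**The lexicographic order that compares $t_N$ first, then $t_{N-1}$, and so on, is admissible.** Indeed, $v=v_{2\rho}$ generates the three-dimensional representation under each $\phi_k$. So
$$z_k(t_k)\,v=t_k^2\,v+(\text{terms of lower degree in }t_k).$$
Applying this for $k=N,N-1,\dots,1$ shows that $v_{2\rho}^*(z(t)v)$ has leading monomial $t_1^2\cdots t_N^2$.

**Theorem 2.** *For every admissible order, $C$ is a rational polyhedral cone and $\Gamma=C\cap M$.*

The proof consists of three lemmas.

**Lemma 3.** *The monoid $\Gamma$ generates the group $M$, and $c$ is interior to $C$.*

*Proof.* The monoid contains $\Lambda^+\times\{0\}$. Each $t_k$ lies in some $A_{\lambda_k}$, so $\Gamma$ also contains $(\lambda_k,\epsilon_k)$, where $\epsilon_k$ is the $k$-th unit vector. These elements generate $M$.

The point $c$ is the midpoint of the elements $(2\rho,0)$ and $(2\rho,2\cdot\mathbf 1)$ of $\Gamma$, so $c\in C$. Let $\ell$ be a linear form with $\ell\ge0$ on $C$ and $\ell(c)=0$. We must show that $\ell=0$.

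We have $\ell(2\rho,0)=0$. Since $2\rho$ is interior to the dominant chamber, $\ell$ vanishes on $\Lambda\times\{0\}$. So the numbers $\ell(0,\epsilon_k)=\ell(\lambda_k,\epsilon_k)$ are nonnegative. Their sum is $\ell(c)=0$, so they all vanish. ∎

**Lemma 4.** *If $x\in M$ is interior to $C$, then $x-c\in\Gamma$.*

*Proof.* The variety $Y$, the bundles $L_\lambda$ and the map $z$ are defined over $\mathbb Z$, and $Y$ is smooth and projective over $\mathbb Z$. For a prime $p$, define $A_{\lambda,p}\subset\overline{\mathbb F}_p[t]$ and the monoid $\Gamma_p$ as above, using the sections of $L_\lambda$ over $\overline{\mathbb F}_p$.

*Reduction modulo $p$.* For each fixed $y\in M$,
$$y\in\Gamma\iff y\in\Gamma_p\qquad\text{for all large }p. \tag{2}$$
To see this, let $\mu$ be the $\Lambda$-component of $y$. By Gaussian elimination over $\mathbb Q$, the space $A_\mu$ has a basis of sections defined over $\mathbb Z$ with distinct leading exponents. For large $p$, their leading coefficients are nonzero modulo $p$, and $\dim A_{\mu,p}=\dim A_\mu$ by semicontinuity. Their reductions then form a basis of $A_{\mu,p}$ with the same leading exponents.

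*The trace.* For every prime $p$,
$$px-c\in\Gamma_p\ \Longrightarrow\ x-c\in\Gamma_p. \tag{3}$$
On any smooth variety over $\overline{\mathbb F}_p$ there is an $\mathcal O$-linear trace map $\mathrm{Fr}_*\omega\to\omega$, where $\mathrm{Fr}$ is the absolute Frobenius [BK, §1.3]. In coordinates it is $f\,dt\mapsto\operatorname{Tr}(f)\,dt$, where $dt=dt_1\wedge\dots\wedge dt_N$ and
$$\operatorname{Tr}\Big(\sum_b\kappa_b\,t^b\Big)=\sum_b\big(\kappa_{pb+(p-1)\mathbf 1}\big)^{1/p}\,t^b .$$

Write $x=(\lambda,a)$. Tensoring the trace with $L_\lambda$ and using $\mathrm{Fr}^*L_\lambda=L_{p\lambda}$ gives a map
$$H^0(\omega\otimes L_{p\lambda})\to H^0(\omega\otimes L_\lambda).$$
Units on $\mathbb A^N$ are constant, so $dt$ agrees up to a scalar with our trivialization of $L_{-2\rho}$. Therefore
$$\operatorname{Tr}(A_{p\lambda-2\rho,\,p})\subset A_{\lambda-2\rho,\,p}.$$
The map $b\mapsto pb+(p-1)\mathbf 1$ is strictly increasing. So if $\nu(f)=pa-\mathbf 1$, then $\operatorname{Tr}f\neq0$ and $\nu(\operatorname{Tr}f)=a-\mathbf 1$. This proves (3).

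*Three elements of $\Gamma$.* Every interior lattice point of $C$ is a nonnegative rational combination of elements of $\Gamma$, so it has a positive multiple in $\Gamma$. Given $y\in M$, write $y=\gamma'-\gamma$ with $\gamma,\gamma'\in\Gamma$. Choose $k\geq1$ with $kx-\gamma$ interior to $C$. For all sufficiently divisible $j\geq1$,
$$jk\,x+y=j(kx-\gamma)+(j-1)\gamma+\gamma'\in\Gamma .$$
Taking $y=0$, $y=x$ and $y=-c$, we find a single $m\geq1$ with
$$mx,\quad (m+1)x,\quad mx-c\ \in\ \Gamma .$$

*Conclusion.* Let $p$ be large. By (2), these three elements lie in $\Gamma_p$. The integer $p-m$ is a nonnegative integer combination of $m$ and $m+1$. Hence
$$px-c=(p-m)x+(mx-c)\in\Gamma_p.$$
By (3), $x-c\in\Gamma_p$, and by (2), $x-c\in\Gamma$. Note that (2) was applied only to four points, all independent of $p$. ∎

**Lemma 5.** *Let $M$ be a lattice, $C\subset M_{\mathbb R}$ a closed convex cone, and $c$ an interior lattice point of $C$. Suppose $x-c\in C$ for every interior lattice point $x$. Then $C$ is rational polyhedral.*

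*Proof.* We may assume $C\ne M_{\mathbb R}$. Let $K$ be the set of linear forms $\ell$ with $\ell\ge0$ on $C$ and $\ell(c)=1$. It is nonempty, and it is compact because $c$ is interior. Put
$$h(x)=\min_{\ell\in K}\ell(x).$$
This function is concave and continuous, $C=\{h\ge0\}$, and $h(x+c)=h(x)+1$.

We have $h(M)\subset\mathbb Z$. Otherwise, after adding a multiple of $c$, some $x\in M$ has $0<h(x)<1$. Then $x$ is interior and $x-c\notin C$, a contradiction.

Let $y\in M_{\mathbb R}$ be a point where $h$ is differentiable. Such points are dense, since $h$ is concave. The minimum defining $h(y)$ is attained at a unique $\ell\in K$, namely the differential of $h$ at $y$. We claim that $\ell$ is integral.

Fix $x\in M$ and choose $y_n\in M$ with $y_n/n\to y$. Let $\ell_n,\ell_n'\in K$ attain the minimum at $y_n$ and $y_n+x$ respectively. By compactness and uniqueness, both sequences tend to $\ell$. Moreover,
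$$\ell_n'(x)\le h(y_n+x)-h(y_n)\le\ell_n(x).$$
So $\ell(x)$ is a limit of integers, which proves the claim.

The compact set $K$ contains only finitely many integral forms. Their minimum equals $h$ on a dense set, hence everywhere. So they cut out $C$. ∎

*Proof of Theorem 2.* By Lemmas 3–5, $C$ is rational polyhedral. If $x\in C\cap M$, then $x+c$ is an interior lattice point, so $x\in\Gamma$ by Lemma 4. ∎

## 3. Proof of Theorem 1

Take $C$ and $\Gamma$ from Theorem 2. Since $\Gamma=C\cap M$, the algebra $\mathbb C[\Gamma]$ is a finitely generated normal domain, by Gordan's lemma. Let $T$ act on its $(\lambda,a)$-component by $\lambda$. Then
$$\overline R\cong\big(R^{U^-}\otimes\mathbb C[\Gamma]\big)^T .$$
So $\overline R$ is finitely generated. It is a normal domain if $R$ is, since this property passes to invariants and to tensor products of affine $\mathbb C$-algebras.

### $\overline R$ is an initial algebra of $R$

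Grade $R[t]=R[t_1,\dots,t_N]$ by $M$, giving $rt^a$ degree $(\lambda,a)$ when $r$ has $T$-weight $-\lambda$. Consider the injective algebra homomorphism
$$\Phi:R\to R[t],\qquad \Phi(r)=z(t)^{-1}\cdot r .$$
Write $R=\bigoplus_\lambda E_\lambda\otimes V(\lambda)^*$, identifying $e\in E_\lambda$ with $e\otimes v_\lambda^*$. The coefficient of $v_\lambda^*$ in $z(t)^{-1}\xi$ is $f_\xi(t)$. Therefore
$$\Phi(e\otimes\xi)=e\,f_\xi(t)+\big(\text{terms of degrees }(\mu,b)\text{ with }\mu<\lambda\big). \tag{4}$$

Choose a total group order on $\Lambda$ refining dominance. Order $M$ by comparing $\lambda$ first and then $a$. For $r\ne0$, let $\operatorname{in}(r)$ be the top homogeneous component of $\Phi(r)$.

If $\lambda$ is the largest index of a nonzero isotypic component of $r$, then by (4) the part of $\Phi(r)$ of top $\Lambda$-degree is a nonzero element of $E_\lambda\otimes A_\lambda$. Expanding it in a basis of $E_\lambda$ shows that $\operatorname{in}(r)\in\overline R$. Conversely, (4) shows that every nonzero homogeneous element of $\overline R$ has the form $\operatorname{in}(e\otimes\xi)$.

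Choose finitely many elements $r_j=e_j\otimes\xi_j$ whose initial terms $\bar r_j$ generate $\overline R$. Let $\gamma_j=(\lambda_j,a_j)$ be the degree of $\bar r_j$. Choose a set $\mathcal I$ of multi-indices such that the monomials $\bar r^I$, $I\in\mathcal I$, form a basis of $\overline R$.

*The monomials $r^I$, $I\in\mathcal I$, form a basis of $R$.* They are independent because their initial terms $\bar r^I$ are. To see that they span, take $r\in E_\lambda\otimes V(\lambda)^*$. Subtract a combination of the $r^I$ that cancels $\operatorname{in}(r)$, and repeat. The initial degrees strictly decrease. By (4), they stay in the finite set $\{(\mu,b)\in\Gamma:\mu\le\lambda\}$. So the process ends at $0$.

### The affine family

Choose a linear form $d':\mathbb Z^N\to\mathbb Z$ such that $d'(a_j)>d'(b)$ for every $j$ and every other exponent $b$ of $f_{\xi_j}$. This is possible because finitely many positive elements of an ordered lattice lie in an open half-space. Put
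$$d(\lambda,a)=d'(a)+D\,\langle\lambda,2\rho^\vee\rangle,$$
where $2\rho^\vee$ is the sum of the positive coroots and $D$ is a large integer.

By (4), $\bar r_j$ is the part of $\Phi(r_j)$ of highest $d$-degree. Also $d(\gamma_j)\ge0$. This is clear if $\langle\lambda_j,2\rho^\vee\rangle>0$; otherwise $A_{\lambda_j}=\mathbb C$, so $a_j=0$.

Filter the algebra $R$ by
$$R_{\le i}=\{r:\Phi(r)\text{ has $d$-degree at most }i\}.$$
For $I\in\mathcal I$, the part of $\Phi(r^I)$ of highest $d$-degree is $\bar r^I$, and these parts are linearly independent. Hence the $r^I$ with $d(\deg\bar r^I)\le i$ form a basis of $R_{\le i}$, and taking highest parts identifies the associated graded algebra with $\overline R$. The Rees algebra
$$\mathcal R=\bigoplus_{i\ge0}R_{\le i}\,q^i\subset R[q]$$
is therefore free over $\mathbb C[q]$, and it is generated by $q$ and the $r_jq^{d(\gamma_j)}$. It satisfies $\mathcal R[q^{-1}]=R[q^{\pm1}]$ and $\mathcal R/q\mathcal R\cong\overline R$.

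For $g\in T$, equation (1) gives
$$g\,z(t)=z\big(\beta_1(g)t_1,\dots,\beta_N(g)t_N\big)\,\dot w_0^{-1}g\,\dot w_0 .$$
So $\Phi$ is $T$-equivariant if $T$ acts on the $(\lambda,a)$-component of $R[t]$ by the character $\lambda^*-\sum_ka_k\beta_k$. Thus the filtration and both isomorphisms are $T$-equivariant.

If $\operatorname{Spec}R$ is spherical, then $\dim E_\lambda\le1$ for all $\lambda$. So $\overline R$ is a finitely generated normal domain whose $M$-homogeneous components have dimension at most one. Its spectrum is toric. This proves (a).

### The projective family

The section ring $R$ of $(X,L)$ is an affine $G$-algebra and a normal domain. The map $\Phi$ preserves its grading by $n$. So $\mathcal R$ inherits this grading, with degree zero part $\mathbb C[q]$. Put $\mathcal X=\operatorname{Proj}\mathcal R$ for this grading.

This scheme is projective and flat over $\mathbb A^1$. The formation of $\operatorname{Proj}$ and of its twisting sheaves commutes with base change. This gives the trivialization and the fibres stated in (b).

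The domain $\mathcal R$ is normal, and hence so is $\mathcal X$. Indeed, an element of its fraction field that is integral over it lies in $R[q^{\pm1}]$. Write this element as $y/q^k$, with $y\in\mathcal R$ and $k\ge0$ minimal. If $k>0$, the integral equation makes $y$ nilpotent modulo $q$. Since $\overline R$ is reduced, $q$ divides $y$, contradicting minimality.

The sheaves $\mathcal O_{\mathcal X}(n)$ have rank one, because $H^0(X,L^n)\neq0$ for all large $n$. To check reflexivity, let $f\in\mathcal R$ be nonzero and homogeneous of positive degree, and put $S=\mathcal R[f^{-1}]$. The normal domain $S$ is finite over its normal subring $S_0[f^{\pm1}]$, hence reflexive as a module over it. So is its direct summand $S_n\otimes_{S_0}S_0[f^{\pm1}]$. Thus $S_n$ is reflexive over $S_0$, and $\mathcal O_{\mathcal X}(n)$ is divisorial. The same argument applies to $\mathcal O_{X_0}(n)$.

If $X$ is spherical, each $H^0(X,L^n)$ is multiplicity-free. Then the $(\mathbb N\times M)$-homogeneous components of the normal domain $\overline R$ have dimension at most one, so $X_0$ is toric. This proves (b).

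Finally, a weight $(\lambda,a)\in M$ occurs in $\overline R$ exactly when it lies in $C$ and $V(\lambda^*)$ occurs in $R$. In the projective case this holds in each degree $n$. Passing to multiples shows that the two rational polyhedra in (c) have the same rational points, so they are equal. ∎

## 4. The limits are those of Alexeev and Brion

The limits in [AB] are defined in terms of the dual canonical basis, so we must refer to it in order to compare.

Let $F_k$ be the Chevalley generator of weight $-\alpha_k$. For $0\neq\xi\in V(\lambda)^*$, write $\xi F_k$ for $\xi\circ F_k$. The *string* $\varphi\in\mathbb N^N$ of $\xi$ is defined recursively: $\varphi_k$ is the largest integer such that $\xi F_1^{\varphi_1}\cdots F_k^{\varphi_k}\ne0$.

The vectors $b_{\lambda,\varphi}$ of the dual canonical basis of $V(\lambda)^*$ are indexed by their strings, which are distinct, and $b_{\lambda,\varphi}F_1^{\varphi_1}\cdots F_N^{\varphi_N}$ is a nonzero multiple of $v_\lambda^*$ [BZ, L]. Let $\Gamma_{\rm str}$ be the set of these pairs $(\lambda,\varphi)$. The limit algebra of [AB, Proposition 2.1] is
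$$\operatorname{gr}R=\bigoplus_{(\lambda,\varphi)\in\Gamma_{\rm str}}R^U_{\lambda^*}\otimes b_{\lambda,\varphi},$$
with componentwise multiplication.

**Proposition 6.** *There is an admissible order for which $\Gamma$ is the image of $\Gamma_{\rm str}$ under the automorphism $(\lambda,\varphi)\mapsto(\lambda,a)$ of $M$ given by*
$$a_k=\langle\lambda,\alpha_k^\vee\rangle-\varphi_k-\sum_{j>k}\langle\alpha_j,\alpha_k^\vee\rangle\,\varphi_j. \tag{5}$$
*For this order, $\overline R\cong\operatorname{gr}R$ as $T$-algebras, and the gradings correspond under (5).*

A change of variables of this form relates string and Lusztig parameters in [MG].

*Proof.* Put $u_j=t_j^{-1}\prod_{k<j}t_k^{-\langle\alpha_j,\alpha_k^\vee\rangle}$. These form a basis of the group of Laurent monomials. Order that group lexicographically, comparing the exponent of $u_1$ first, then that of $u_2$, and so on.

A $2\times2$ matrix calculation gives
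$$z_k(t_k)=x_{-\alpha_k}(t_k^{-1})\,x_{\alpha_k}(-t_k)\,\alpha_k^\vee(t_k).$$
Moving all torus factors to the right yields
$$f_\xi(t)=\prod_kt_k^{\langle\lambda,\alpha_k^\vee\rangle}\cdot\xi\big(g_1\cdots g_N\,v_\lambda\big),\qquad g_k=\exp(u_kF_k)\,x_{\alpha_k}(-u_k^{-1}).$$

The operator $x_{\alpha_k}(-u_k^{-1})$ is the identity plus terms of negative degree in $u_k$. So for any covector $\eta\neq0$, the top term of $\eta g_k$ is $u_k^n\,\eta F_k^n/n!$, where $n$ is maximal with $\eta F_k^n\neq0$.

Apply this for $k=1,\dots,N$. For $\xi=b_{\lambda,\varphi}$, the leading monomial of $f_\xi$ is
$$\prod_kt_k^{\langle\lambda,\alpha_k^\vee\rangle}\cdot u^\varphi=t^a,$$
with $a$ as in (5). The case $\xi=v_{2\rho}^*$, where $\varphi=0$, shows that the order is admissible.

These leading monomials are distinct on a basis of $A_\lambda$, so they are all the leading monomials of $A_\lambda$. This identifies $\Gamma$. The element $\dot w_0$ gives an algebra isomorphism $R^{U^-}\to R^U$ taking $E_\lambda$ to $R^U_{\lambda^*}$, and hence an isomorphism $\overline R\cong\operatorname{gr}R$. On corresponding components, $T$ acts on both sides by the weight of $b_{\lambda,\varphi}$. ∎

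Together, Theorem 2 and Proposition 6 also reprove that $\Gamma_{\rm str}$ is the set of lattice points of a rational polyhedral cone.
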